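\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Dynamics, prediction and decorrelation of the stochastic Airy eigenvalues under a moving boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda_1(t)<\Lambda_2(t)<\cdots$ be the Dirichlet eigenvalues of the stochastic Airy operator on $[t,\infty)$. Gonzalez and Holcomb proved that these curves are differentiable and stationary after recentering, and found the law of their derivatives at a fixed time. We describe the whole process, for every $\beta>0$. The curves are $C^{2,\alpha}$ exactly for $\alpha<1/2$, and they form the unique solution of a deterministic second order system with random initial data. Any two curves, observed on any time interval, determine the future of all of them, while the entire past of the lowest curve does not determine its own future. The covariance at time distance $t$ is $\exp(-\frac23\min(\beta,2)t^{3/2}+c_\beta t^{3/4}+O(t^{3/8}))$ with $c_\beta$ explicit. In particular the decay rate has a transition at $\beta=2$.
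\end{abstract}

\section{Introduction}

For $\beta>0$, the $\beta$-Hermite ensemble is the law of $n$ real points with density proportional to
\[
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_i e^{-\beta\lambda_i^2/4}.
\]
Dumitriu and Edelman \cite{DE} realized it as the spectrum of a tridiagonal matrix with independent entries. Confirming a prediction of Edelman and Sutton \cite{ES}, Ram\'irez, Rider and Vir\'ag \cite{RRV} proved that the edge of this spectrum is described in the limit by the stochastic Airy operator
\[
\mathcal H_\beta=-\frac{d^2}{dx^2}+x+\sigma b'(x),\qquad \sigma=\frac2{\sqrt\beta}.
\]
Here $b$ is a standard Brownian motion, which we take to be two-sided.

Let $\Lambda_1(t)<\Lambda_2(t)<\cdots$ be the eigenvalues of $\mathcal H_\beta$ on $[t,\infty)$ with a Dirichlet condition at $t$. Write $f_{k,t}$ for the normalized eigenfunctions and $\G^{(k)}_t=(\Lambda_1(t),\dots,\Lambda_k(t))$. These are measurable with respect to the $\sigma$-field $\F_t$ generated by the increments of $b$ on $[t,\infty)$. Gonzalez and Holcomb \cite{GH} introduced this process and identified it as the edge limit of the tridiagonal matrix with its first $\lfloor tn^{1/3}\rfloor$ rows and columns deleted. Their main theorem is the following. The last assertion in it was added by Painchaud and Paquette \cite[Appendix D]{PP}.

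\begin{theorem}[\cite{GH,PP}]\label{thm:known}
The process $\G^{(k)}_t-t$ is stationary and differentiable, with $\Lambda_k'(t)=f_{k,t}'(t)^2$. For fixed $t$ the derivatives $\Lambda_k'(t)$, $k\ge1$, are i.i.d.\ Gamma variables with shape $\beta/2$ and scale $2/\beta$. They are independent of $(\Lambda_j(t))_{j\ge1}$.
\end{theorem}

We strengthen differentiability to the exact regularity, the law at one time to a description of the whole process, and stationarity to a sharp rate of decorrelation. The process is governed by the system
\begin{equation}\label{eq:gold}
\lambda_k''=2\lambda_k'\lim_{\kappa\to\infty}\Bigg(\kappa+\sum_{j\ne k}\Big[\frac{\lambda_j'}{\lambda_k-\lambda_j}+\frac{\lambda_j'}{\lambda_j+\kappa^2}\Big]\Bigg),\qquad k\ge1 .
\end{equation}
The terms containing $\kappa$ renormalize a divergent sum. A \emph{solution} of \eqref{eq:gold} on an interval is a sequence of $C^2$ functions $\lambda_1<\lambda_2<\cdots\to\infty$ with positive derivatives that satisfies \eqref{eq:gold}, where the series (for large $\kappa$) and the limit converge uniformly on each compact subinterval.

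\begin{theorem}\label{thm:dyn}
Let $\beta>0$. The following hold almost surely.
\begin{enumerate}[(i)]
\item Every $\Lambda_k$ is $C^2$ with $\Lambda_k'>0$, and $R_k=\Lambda_k''/\Lambda_k'$ satisfies
\begin{equation}\label{eq:R}
dR_k=-\frac4{\sqrt\beta}\,db+\Big(\frac12R_k^2+2(\Lambda_k-t)-6\sum_{j\ne k}\frac{\Lambda_j'\Lambda_k'}{(\Lambda_j-\Lambda_k)^2}\Big)dt
\end{equation}
with a continuous drift. Hence $\Lambda_k''$ is locally H\"older of every order below $1/2$, and is H\"older of order $1/2$ on no interval.
\item The sequence $(\Lambda_k)_{k\ge1}$ is a solution of \eqref{eq:gold} on $\rr$. On any interval $[s,s']$ it is the only solution with initial positions $\Lambda_k(s)$ and initial velocities $\Lambda_k'(s)$.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{thm:known} this characterizes the law of the process. One places particles at the stochastic Airy spectrum, gives them independent Gamma velocities, and solves \eqref{eq:gold}. No further randomness enters. It is then natural to ask how many of the curves are needed to predict the future. The answer is two.

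\begin{theorem}\label{thm:pred}
Let $\beta>0$ and $s<s'$.
\begin{enumerate}[(i)]
\item For any $i\ne j$, the restrictions of $\Lambda_i$ and $\Lambda_j$ to $[s,s']$ generate $\F_s$ up to null sets. In particular they determine $\Lambda_k(t)$ for all $k$ and all $t\ge s$.
\item Given $(\Lambda_1(t))_{t\le s}$, the conditional law of $(R_1(t)-R_1(s))_{s\le t\le s'}$ is almost surely absolutely continuous with respect to that of a Brownian motion of variance $16/\beta$.
\end{enumerate}
\end{theorem}

It was observed in \cite{GH} that $\G^{(k)}_t-t$ is not reversible. For $k\ge2$ the two directions of time differ as much as they can.

\begin{corollary}
The remote future of $\G^{(k)}$ is trivial for every $k$. The process $\G^{(k)}$ is determined by its past if and only if $k\ge2$, and in that case its remote past determines $b$.
\end{corollary}

\begin{proof}
The $\sigma$-field $\bigcap_s\F_s$ is trivial by Kolmogorov's zero-one law. For $k\ge2$ let $s\to-\infty$ in Theorem \ref{thm:pred}(i), with $s'$ arbitrary. For $k=1$ the conditional law in Theorem \ref{thm:pred}(ii) has no atoms.
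\end{proof}

Despite this determinism, the values of the process at distant times are very weakly correlated. Let $\Lambda_i^{[0,t]}$ be the $i$th Dirichlet eigenvalue of $\mathcal H_\beta$ on $[0,t]$.

\begin{theorem}\label{thm:cov}
Let $\beta>0$ and $\gamma=\min(\beta,2)$. For all $i,j\ge1$, as $t\to\infty$,
\[
\cov\big(\Lambda_i(0),\Lambda_j(t)\big)=\exp\Big(-\frac{2\gamma}3\,t^{3/2}+\frac{4\sqrt2\,\gamma^{3/2}}{3\sqrt\beta}\,t^{3/4}+O(t^{3/8})\Big).
\]
The mean truncation error $E[\Lambda_i^{[0,t]}-\Lambda_i(0)]$ has the same expansion.
\end{theorem}

\begin{remark}
The transition has a simple interpretation. For $\beta>2$ the noise beyond $t$ acts on $\Lambda_i(0)$ through the ordinary tail of $f_{i,0}^2$, which has size about $e^{-\frac43t^{3/2}}$. For $\beta<2$ it is cheaper for the noise to create a deep well near $t$ that captures the eigenfunction. We do not identify the term of order $t^{3/8}$.
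\end{remark}

For comparison, the top eigenvalue of the minors of a full GUE matrix converges to the Airy$_2$ process \cite{FN}. That process is locally Brownian, and its covariance decays like $t^{-2}$ \cite{Wid}.

With finitely many particles and no renormalization, \eqref{eq:gold} is Calogero's goldfish system \cite{Cal}. Versions with infinitely many particles are discussed in \cite{Ley}. Related finite systems, of Dubrovin type, describe the zeros of finite-gap solutions of the Schr\"odinger equation \cite{AV}. For continuous potentials, second derivatives of an eigenvalue in the endpoint appear for instance in \cite{Koch}. We follow the eigenvalues as poles of a Herglotz function, a point of view used for the Airy$_\beta$ line ensemble in \cite{HZ}. Other borrowed methods are credited where they are used.

Section \ref{sec:weyl} derives the evolution of the Weyl function and proves Theorem \ref{thm:dyn}(i). Section \ref{sec:motion} proves Theorem \ref{thm:dyn}(ii). Theorems \ref{thm:pred} and \ref{thm:cov} are proved in Sections \ref{sec:pred} and \ref{sec:cov}. Positive constants $c,C$ may change from line to line.

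\section{On the Weyl function of the restricted operator}\label{sec:weyl}

The arguments of this section and the next are pathwise. Let $W:\rr\to\rr$ be continuous. We say that $u$ solves
\begin{equation}\label{eq:sl}
-u''+W'u=zu
\end{equation}
if $u$ and $u^{[1]}=u'-Wu$ solve the linear system
\begin{equation}\label{eq:sys}
u'=Wu+u^{[1]},\qquad (u^{[1]})'=-Wu^{[1]}-(W^2+z)u .
\end{equation}
Solutions are $C^1$ and do not change if a constant is added to $W$. The substitution $u=v\exp\int W$ gives a classical Sturm--Liouville equation, so the theories of Sturm and Weyl apply.

Call $W$ \emph{admissible} if \eqref{eq:sl} is in the limit point case at $+\infty$ and the Dirichlet operator on $[0,\infty)$ is bounded below with discrete spectrum. These properties depend only on $W$ near $+\infty$, so they then hold on every $[t,\infty)$. Minami \cite{Min} proved that $W(x)=x^2/2+\sigma b(x)$ is almost surely admissible, and that the resulting operator is the one defined by the quadratic form of \cite{RRV}. We keep the notation $\Lambda_k(t)$ and $f_{k,t}$ for any admissible $W$.

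Let $\psi(\cdot,z)$ be a nonzero solution that is square integrable at $+\infty$. The Weyl function
\[
m_t(z)=\psi'(t,z)/\psi(t,z)
\]
is meromorphic, is real on the real axis, and maps the upper half-plane to itself. Its poles are the $\Lambda_j(t)$. They are simple, with residues $-q_j(t)$, where $q_j(t)=f_{j,t}'(t)^2>0$.

Write $m_0$ as a quotient of real entire functions without common zeros, and use these as $\psi'(0,z)$ and $\psi(0,z)$. Then $\psi$ and $\psi^{[1]}$ are entire in $z$ and jointly $C^1$. (In the random case $\psi$ is a multiple of the stochastic Airy function of \cite{LP}.) Away from the poles, \eqref{eq:sys} gives the Riccati equation
\begin{equation}\label{eq:ric}
\partial_t\big(m_t(z)-W(t)\big)=-z-m_t(z)^2 .
\end{equation}
We expand this equation around a moving pole. Fix $k$, put $q=q_k$, and define $c_n=c_{n,k}$ by
\[
m_t(z)=\frac{q(t)}{\Lambda_k(t)-z}+\sum_{n\ge0}c_n(t)\,(z-\Lambda_k(t))^n .
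\]

\begin{proposition}\label{prop:laurent}
The functions $\Lambda_k$, $q$, $c_0-W$ and $c_n$, $n\ge1$, are $C^1$, and
\begin{align}
\Lambda_k'&=q,\qquad q'=-2qc_0,\qquad (c_0-W)'=-\Lambda_k+3qc_1-c_0^2,\label{eq:c0}\\
c_n'&=(n+3)qc_{n+1}-2c_0c_n-\sum_{l=1}^{n-1}c_lc_{n-l}-\one_{n=1},\qquad n\ge1.\label{eq:cn}
\end{align}
\end{proposition}

\begin{proof}
The $\Lambda_j(t)$ are the zeros of $\psi(t,\cdot)$. They are simple because $\psi$ and $\psi'$ do not vanish together. By the min-max principle they are nondecreasing in $t$, and so locally bounded below. Hurwitz's theorem and the implicit function theorem now show that $\Lambda_k$ is $C^1$, with $\Lambda_k'=-\psi'/\partial_z\psi=q$.

Put $c_{-1}=-q$. For $t$ near $t_0$ and $n\ge-1$ we have
\[
c_n(t)-W(t)\one_{n=0}=\frac1{2\pi i}\oint\frac{m_t(z)-W(t)}{(z-\Lambda_k(t))^{n+1}}\,dz
\]
over a small fixed circle around $\Lambda_k(t_0)$. By \eqref{eq:ric} the right side is $C^1$, with derivative
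\[
(n+1)qc_{n+1}-\Lambda_k\one_{n=0}-\one_{n=1}-\sum_{l=-1}^{n+1}c_lc_{n-l}.
\]
The cases $n=-1$, $n=0$ and $n\ge1$ are the stated equations.
\end{proof}

\begin{lemma}\label{lem:asym}
As $\kappa\to+\infty$, $m_t(-\kappa^2)+\kappa\to0$ locally uniformly in $t$.
\end{lemma}

\begin{proof}
Fix $[s,s']$ and $\eps>0$. Choose $\delta\le1$ so that $W$ oscillates by at most $\eps/2$ on subintervals of $[s,s'+1]$ of length $\delta$. For large $\kappa$ the function $p(x)=m_x(-\kappa^2)$ is finite and continuous on $[s,s'+1]$ and decreases with $\kappa$. We may therefore assume $p\le\kappa/2$. For $t\in[s,s']$ and $x\in[t,t+\delta]$ set $y(x)=p(x)+\kappa-W(x)+W(t)$, so that $y'=(\kappa+p)(\kappa-p)$.

If $y(t)\ge\eps$, then $y$ increases and $y'\ge\kappa y/4$. This gives $\eps e^{\kappa\delta/4}\le y(t+\delta)\le2\kappa$. If $y(t)\le-\eps$, then $|y|'\ge\kappa|y|+y^2/4$. Since $y$ stays finite, this gives $\delta\le\int_\eps^\infty(\kappa r+r^2/4)^{-1}dr$. Both conclusions are false for large $\kappa$.
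\end{proof}

In particular the Herglotz representation of $m_t$ has no linear term, that is,
\begin{equation}\label{eq:herg}
m_t(z)-m_t(w)=\sum_jq_j(t)\Big(\frac1{\Lambda_j(t)-z}-\frac1{\Lambda_j(t)-w}\Big).
\end{equation}
It follows that
\begin{equation}\label{eq:cnsum}
c_{n,k}=\sum_{j\ne k}\frac{q_j}{(\Lambda_j-\Lambda_k)^{n+1}},\qquad n\ge1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dyn}(i)]
By \eqref{eq:c0}, $\Lambda_k$ is $C^2$ and $R_k=-2c_0$. The last equation in \eqref{eq:c0}, with \eqref{eq:cnsum} and $dW=t\,dt+\sigma\,db$, is \eqref{eq:R}. Thus $\Lambda_k''+2\sigma qb$ is $C^1$. Since $q$ is positive and $C^1$, the H\"older properties of $\Lambda_k''$ are those of $b$.
\end{proof}

\section{The equations of motion}\label{sec:motion}

Theorem \ref{thm:dyn}(ii) is the combination of the two propositions in this section.

\begin{proposition}\label{prop:exist}
For admissible $W$, the eigenvalues form a solution of \eqref{eq:gold} on $\rr$.
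\end{proposition}

\begin{proof}
Take $w=-\kappa^2$ in \eqref{eq:herg} and compare constant terms at $z=\Lambda_k$:
\begin{equation}\label{eq:const}
c_{0,k}=m_t(-\kappa^2)-\frac{q_k}{\Lambda_k+\kappa^2}-\sum_{j\ne k}\Big[\frac{q_j}{\Lambda_k-\Lambda_j}+\frac{q_j}{\Lambda_j+\kappa^2}\Big].
\end{equation}
The sum of the series is therefore continuous in $t$. Its terms with $j>k$ have one sign, so it converges locally uniformly by Dini's theorem. Now use Lemma \ref{lem:asym} and $\Lambda_k''=-2q_kc_{0,k}$.
\end{proof}

For uniqueness we first show that every solution comes from a potential. Given a solution $(\lambda_j)$ on $[0,T]$, the uniform convergence in \eqref{eq:gold} implies that of $\sum_j\lambda_j'/(1+\lambda_j^2)$. Hence
\[
\mu_t(z)=-\frac{\lambda_1''}{2\lambda_1'}+\frac{\lambda_1'}{\lambda_1-z}+\sum_{j\ge2}\lambda_j'\Big(\frac1{\lambda_j-z}-\frac1{\lambda_j-\lambda_1}\Big)
\]
is jointly continuous away from its poles. The equation with $k=1$ says that
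\begin{equation}\label{eq:muasym}
\mu_t(-\kappa^2)+\kappa\to0\quad\text{as $\kappa\to+\infty$, uniformly on }[0,T].
\end{equation}
So $\mu_t$ is determined by the positions and velocities at time $t$.

\begin{lemma}\label{lem:potential}
There is a continuous real $W$ on $[0,T]$ such that $\mu_t(z)$ satisfies \eqref{eq:ric} for all $z\notin[\lambda_1(0),\infty)$.
\end{lemma}

\begin{proof}
We must show that
\[
F_t(z)=\mu_t(z)-\mu_0(z)+\int_0^t\big(z+\mu_s(z)^2\big)ds
\]
does not depend on $z$; then $W(t)=F_t$. The identity \eqref{eq:const} also holds for $\mu_s$. With \eqref{eq:gold} and \eqref{eq:muasym}, it shows that the constant term of $\mu_s$ at $\lambda_k$ is $-\lambda_k''/(2\lambda_k')$. The principal part of $\mu_s^2$ at $\lambda_k$ is therefore
\[
\frac{\lambda_k'^2}{(\lambda_k-z)^2}-\frac{\lambda_k''}{\lambda_k-z}=-\partial_s\frac{\lambda_k'}{\lambda_k-z}.
\]
Let $P_s=\sum_{k<n}\lambda_k'/(\lambda_k-z)$. Both $\mu_s-P_s$ and $\mu_s^2+\partial_sP_s$ are holomorphic off $[\lambda_n(0),\infty)$, and jointly continuous there by Cauchy's formula. Hence $F_t$ extends holomorphically to that set. As $n$ is arbitrary, $F_t$ is entire.

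The series for $\mu_s$ gives $|\mu_s(z)|\le C(1+|z|^2)/|\im z|$, so $|F_t(z)|\le C(1+|z|)^4/|\im z|^2$. On the circle $|z|=L\ge1$ we have $|z^2-L^2|=2L|\im z|$. The maximum principle for $(z^2-L^2)^2F_t(z)$ then gives $|F_t|\le CL^2$ on $|z|\le L/2$. Thus $F_t$ is a polynomial. By \eqref{eq:muasym}, $F_t(-\kappa^2)=o(\kappa)$, so it is constant.
\end{proof}

What remains is a Borg--Marchenko theorem, for which we adapt the argument of Bennewitz \cite{Ben}.

\begin{proposition}\label{prop:unique}
Two solutions of \eqref{eq:gold} on $[0,T]$ with the same positions and velocities at time $0$ are equal.
\end{proposition}

\begin{proof}
We first extend \eqref{eq:muasym} to complex $\kappa$ in a weaker form. For $z$ in a compact subset of $\cc\setminus[0,\infty)$ and $L$ large, termwise comparison of the series gives
\[
|\mu_s(Lz)-\mu_s(-L)|\le C\big(\mu_s(-L)-\mu_s(-2L)\big)\le C\sqrt L .
\]
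Vitali's theorem, applied to $\mu_s(Lz)/\sqrt L$, shows that
\begin{equation}\label{eq:ray}
\mu_s(-\kappa^2)=-\kappa+o(|\kappa|)
\end{equation}
uniformly in $s$, along every ray in $\operatorname{Re}\kappa>0$.

Mark the objects of the second solution by a tilde, so that $\mu_0=\tilde\mu_0$. Let $\theta,\varphi$ solve \eqref{eq:sl}, for the $W$ of Lemma \ref{lem:potential}, with $\theta(0)=\varphi'(0)=1$ and $\theta'(0)=\varphi(0)=0$. They are entire in $z$. They are bounded by $Ce^{C\sqrt{|z|}}$, by Gronwall's inequality for $|u|+|u^{[1]}|/\sqrt{1+|z|}$. By Lemma \ref{lem:potential}, $u(t)=\exp\int_0^t\mu_s(z)ds$ also solves \eqref{eq:sl}. Hence $u=\theta+\mu_0\varphi$ and $\varphi(t)=u(t)\int_0^tu^{-2}$. For fixed $t$ and $z=-\kappa^2$ we obtain
\[
G(\kappa):=\tilde\varphi(t)\theta(t)-\varphi(t)\tilde\theta(t)=u(t)\tilde u(t)\int_0^t\big(\tilde u(s)^{-2}-u(s)^{-2}\big)ds .
\]
The function $G$ is even, entire and of exponential type. By \eqref{eq:ray}, $|G|\le e^{o(|\kappa|)}$ on every ray off the imaginary axis. Since the indicator function is continuous, $G$ has type zero. By \eqref{eq:muasym}, $G=O(1/|\kappa|)$ on the real axis. An entire function of exponential type zero that is bounded on a line is constant \cite{Boas}, so $G=0$. This holds for every $t$. Therefore $u^2=\tilde u^2$, and $\mu_t=\tilde\mu_t$.
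\end{proof}

\begin{remark}
Uniqueness fails backward in time. Changing $W$ to the left of $0$ does not affect the data at time $0$, but by \eqref{eq:c0} and \eqref{eq:cnsum} the curves determine the increments of $W$.
\end{remark}

\section{Prediction from one and two eigenvalues}\label{sec:pred}

We begin with two eigenvalues. The idea is to use one of them as the time variable. The other then gains two derivatives, and a second potential with the same two curves would force it to gain one more than the roughness of $W$ allows.

\begin{proposition}\label{prop:two}
Let $W$ and $\tilde W$ be admissible, and suppose that $W$ is $C^1$ on no subinterval of $(s,s')$. If $\Lambda_i=\tilde\Lambda_i$ and $\Lambda_j=\tilde\Lambda_j$ on $(s,s')$ for some $i\ne j$, then $W-\tilde W$ is constant on $[s,\infty)$.
\end{proposition}

\begin{proof}
Let $k\in\{i,j\}$. By \eqref{eq:c0} the two potentials have the same $q_k$ and $c_{0,k}$ on $(s,s')$. Regard $q_k$ and $a_{n,k}=c_{n,k}/q_k$ as functions of $u=\Lambda_k(t)$. Then \eqref{eq:cn} becomes
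\begin{equation}\label{eq:an}
\frac{d}{du}a_{n,k}=(n+3)a_{n+1,k}-\sum_{l=1}^{n-1}a_{l,k}a_{n-l,k}-\frac{\one_{n=1}}{q_k^2},\qquad n\ge1 .
\end{equation}
The right side is $C^1$, so every $a_{n,k}$ is $C^2$. The equation with $n=2$ then shows that $a_{2,k}$ is $C^3$. The same is true for $\tilde W$. The difference $e_k=a_{1,k}-\tilde a_{1,k}$ has derivative $4(a_{2,k}-\tilde a_{2,k})$, so it is $C^4$.

Subtracting the equations for $c_{0,k}$ gives $(W-\tilde W)'=-3q_k^2\,e_k(\Lambda_k(t))$ for both values of $k$. Put $\phi=\Lambda_j\circ\Lambda_i^{-1}$. Since $\phi'=q_j/q_i$, we get
\begin{equation}\label{eq:quad}
e_i=(\phi')^2\;e_j\circ\phi .
\end{equation}
The function $\ell=\phi''/\phi'=2(c_{0,i}-c_{0,j})/q_i$ is $C^1$, because $W$ cancels in the difference. Differentiating it with respect to $u=\Lambda_i(t)$ and using \eqref{eq:c0}, we find
\begin{equation}\label{eq:schw}
\ell'=\frac12\ell^2+6a_{1,i}-6(\phi')^2\,a_{1,j}\circ\phi+\frac{2(\phi(u)-u)}{q_i^2}.
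\end{equation}
The right side is $C^1$. So $\ell$ is $C^2$ and $\phi$ is $C^4$.

Suppose that $e_i\ne0$ on some interval. There \eqref{eq:quad} shows that $\phi'$ is $C^4$, so $\ell'$ is $C^2$. Since $\phi(u)\ne u$, equation \eqref{eq:schw} shows that $q_i$ is $C^2$ in $u$. But then $c_{0,i}=-\frac12dq_i/du$ is $C^1$, and so is $W$ by Proposition \ref{prop:laurent}. This is a contradiction.

Hence $e_i=0$. Induction in \eqref{eq:an} gives $a_{n,i}=\tilde a_{n,i}$ for all $n$. For $t\in(s,s')$ the functions $m_t$ and $\tilde m_t$ thus have the same Laurent series at $\Lambda_i(t)$, so they have the same poles and residues. By Propositions \ref{prop:exist} and \ref{prop:unique} all the eigenvalues agree on $[t,\infty)$. By \eqref{eq:c0} and \eqref{eq:cnsum}, so do the increments of $W$ and $\tilde W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pred}(i)]
The map from $(b(s+x)-b(s))_{x\ge0}$ to the two curves on $[s,s']$ is Borel. By Proposition \ref{prop:two} it is injective on a Borel set of full measure. Its inverse is Borel by the Lusin--Souslin theorem.
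\end{proof}

From now on $W(x)=x^2/2+\sigma b(x)$. We will use the crude tail bounds
\begin{equation}\label{eq:tails}
P(\Lambda_1(0)<-r)\le Ce^{-cr^{3/2}},\qquad P(\Lambda_k(0)>r)\le P(\Lambda_k^{[0,1]}>r)\le Ce^{-cr^2},\qquad r>0.
\end{equation}
The first follows from \cite[Theorem 1.3]{RRV}. The second follows from the min-max principle with $k$ fixed test functions of disjoint supports, whose Rayleigh quotients are Gaussian.

For the rest of this section take $k=1$, and put $d_j=\Lambda_j-\Lambda_1$ and $g=d_2$. The processes $\Lambda_1-t$, $q_j$, $c_n$ and $d_j$ are fixed functions of the shifted noise, so they are jointly stationary and ergodic. By \eqref{eq:c0},
\begin{equation}\label{eq:alpha}
dc_0=\sigma\,db+\alpha\,dt,\qquad \alpha=3qc_1-c_0^2-(\Lambda_1-t).
\end{equation}
The drift $\alpha(t)$ is $\F_t$-measurable, so Girsanov's theorem applies backward in time. We will use it to bound a mutual information, and then reverse time. The difficulty is that $\alpha$ is very large when $\Lambda_1$ and $\Lambda_2$ nearly collide. The next two lemmas show that such episodes carry little information. We measure them by
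\[
\omega=1+|c_0|+\sqrt{qc_1}+q/g .
\]

\begin{lemma}\label{lem:omega}
There is an $\eps\in(0,1)$ with $E\,\omega(0)^{1+\eps}<\infty$.
\end{lemma}

\begin{proof}
We first show that $M=|m_0(\Lambda_1(0)-1)|+|m_0(\Lambda_1(0)-2)|$ has all moments. Let $z$ be either of the two arguments. The variable $N=1+|z|+\sup_{[-1,1]}|W|$ has all moments. On $[-1,1]$, the function $y(x)=m_x(z)-W(x)$ satisfies $y'\le-y^2/2$ whenever $|y|\ge4N$. It has no pole at $x\ge0$, so $y(0)>-4N$. If $y(0)\ge L\ge4N$, then $y$ has a pole in $[-2/L,0]$, which forces $\int_{-2/L}^0q\ge1$. This has probability at most $(2/L)^pE\,q^p$ for every $p\ge1$, and the claim follows.

By \eqref{eq:herg} we have $\sum_{j\ge1}q_j(1+d_j)^{-2}\le2M$ at time $0$, and
\[
c_0=m_0(\Lambda_1-1)-q+\sum_{j\ge2}\frac{q_j}{d_j(1+d_j)} .
\]
Hence $c_1\le2M(1+1/g)^2$ and $\omega\le C(1+M)(1+1/g)$. It is enough to prove $E\,g^{-1-\delta}<\infty$ for some $\delta>0$.

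Fix $0<\delta<\min(1,\beta/2)$. By Proposition \ref{prop:laurent},
\[
\frac1\delta\frac d{dt}\Big(\frac{c_1}q\Big)^\delta=4q^{1-\delta}c_2c_1^{\delta-1}-q^{-\delta}c_1^{\delta-1}.
\]
The second term on the right is integrable, by Theorem \ref{thm:known} and the bound $c_1\ge(q_2+\dots+q_n)/d_n^2$ with $n$ large. The first term is positive. It must be integrable too, since otherwise the ergodic theorem would send the stationary process $c_1/q$ to infinity.

Let $E_\Lambda$ denote conditional expectation given the eigenvalues at time $0$. By Theorem \ref{thm:known}, $E_\Lambda q_2=1$ and $E_\Lambda[q_2c_1]\le CE_\Lambda c_1$. Using $c_2\ge q_2/g^3$ and Jensen's inequality, we get on $\{g\le1\}$
\[
E_\Lambda\big[q^{1-\delta}c_2c_1^{\delta-1}\big]\ge cg^{-3}\big(E_\Lambda[q_2c_1]\big)^{\delta-1}\ge cg^{-1-2\delta}(E_\Lambda M)^{\delta-1}.
\]
Since $E_\Lambda M$ has all moments, H\"older's inequality gives $E\,g^{-1-\delta}<\infty$.
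\end{proof}

\begin{lemma}\label{lem:quant}
There is a random element $S$ of $L^2[0,1]$ that takes countably many values, has finite Shannon entropy $H(S)$, and satisfies $E\|\alpha-S\|_{L^2[0,1]}^2<\infty$.
\end{lemma}

\begin{proof}
Put $x_n=q^nc_n$ for $n\ge0$, and give $x_n$ the weight $n+1$. By \eqref{eq:cnsum}, $|x_n|\le\omega^{n+1}$. Proposition \ref{prop:laurent} gives $dx_n=F_n(x)dt+d\eta_n$, where
\[
F_0=3x_1-x_0^2,\qquad F_n=(n+3)x_{n+1}-2(n+1)x_0x_n-\sum_{l=1}^{n-1}x_lx_{n-l}\quad(n\ge1).
\]
Here $\eta(0)=0$, $d\eta_0=\sigma\,db-(\Lambda_1-t)dt$, $d\eta_1=-q\,dt$, and $\eta_n=0$ for $n\ge2$. The polynomial $F_n$ is homogeneous of weight $n+2$.

Let $\delta=\eps/4$ and $\omega_0=\omega(0)$. For small $h$ consider the event
\[
A_h=\Big\{\omega_0\le h^{\delta-1},\ \sup_{[0,h]}(|\eta_0|+|\eta_1|)\le h^{1/2-\delta}\Big\}.
\]
By Lemma \ref{lem:omega}, $P(A_h^c)\le Ch^{1+2\delta}$. We have $|(q/g)'|\le4\omega^2$, because $qq_2/g^2\le x_1$. Combine this with the equations for $x_0$ and $x_1$, and note that $h\omega_0\le h^\delta$. A continuity argument shows that $\omega\le2\omega_0$ throughout $[0,h]$ on $A_h$.

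Let $D=\sum_nF_n\partial_{x_n}$, which raises weights by one. If $Q$ is a homogeneous polynomial of weight $w$, the chain rule for the $C^1$ path $x-\eta$ gives, on $A_h$,
\[
Q(x(t))=Q(x(0))+\int_0^t(DQ)(x(r))\,dr+O\big(\omega_0^{w-1}h^{1/2-\delta}\big),\qquad 0\le t\le h .
\]
Iterate this $N=\lceil3/\delta\rceil$ times, starting from $Q=F_0$. The final integral is $O(\omega_0^{N+2}h^N)=O(h)$. Also $\Lambda_1-t$ is constant up to $h+|\eta_1|$. So on $A_h$ the function $\alpha$ is within $C\omega_0h^{1/2-\delta}$ of a polynomial of degree less than $N$ on $[0,h]$. If $\Psi$ is a unit vector in $L^2[0,h]$ orthogonal to these polynomials, then
\[
E\big[\langle\alpha,\Psi\rangle^2;A_h\big]\le Ch^{-2\delta}E\big[(\omega_0h)^2;A_h\big]\le Ch^{-2\delta}E(\omega_0h)^{1+\eps}\le Ch^{1+2\delta}.
\]
A union bound over translates of $A_h$ gives $P(\sup_{[0,1]}\omega>2/h)\le Ch^{2\delta}$. Hence $\log(1+\|\alpha\|^2)$ has all moments. Applying H\"older's inequality on $A_h^c$, we conclude that
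\begin{equation}\label{eq:coef}
E\log\big(1+\langle\alpha,\Psi\rangle^2\big)\le Ch^{1+\delta}.
\end{equation}
By stationarity this holds for every subinterval of $[0,1]$ of length $h$.

Now use the piecewise polynomial orthonormal basis of $L^2[0,1]$ from \cite{Alp}. It consists of $N$ polynomials and, for each dyadic interval, $N$ functions supported on it and orthogonal to polynomials of degree less than $N$. Let $n_\Psi$ be the integer nearest to $\langle\alpha,\Psi\rangle$, and put $S=\sum n_\Psi\Psi$. The squared rounding error and $\log(1+|n_\Psi|)$ are both at most $C\log(1+\langle\alpha,\Psi\rangle^2)$. There are $N/h$ basis functions at the dyadic scale $h$. So \eqref{eq:coef} shows that $E\|\alpha-S\|^2<\infty$, and that almost surely only finitely many $n_\Psi$ are nonzero.

Each $n_\Psi$ has finite entropy because it has a logarithmic moment. For small $h$, compare its law with the subprobability weights $1-h^2$ at $0$ and $h^2/(4n^2)$ at $n\ne0$. This gives $H(n_\Psi)\le Ch^{1+\delta}\log(1/h)$, and so $H(S)\le\sum H(n_\Psi)<\infty$.
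\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pred}(ii)]
We may take $s=0$. The paths $\xi_n(u)=\sigma^{-1}(c_0(n+1)-c_0(n+1-u))$, $0\le u\le1$, form a stationary sequence. Replace $\alpha$ and $S$ by their time reversals on $[0,1]$, divided by $\sigma$. Then \eqref{eq:alpha} reads $\xi_0=B+\int_0^\cdot\alpha$, where $B$ is a Brownian motion for the filtration $(\F_{1-u})$ and $\alpha$ is continuous and adapted.

For each value $v$ of $S$ let $p_v=P(S=v)$, let $\nu_v$ be the law of $B+\int_0^\cdot v$, and put
\[
Z_v^\pm=\exp\Big(\pm\int_0^1(\alpha-v)\,dB-\frac12\|\alpha-v\|^2\Big),\qquad \nu=\sum_vp_v\nu_v .
\]
Let $\zeta$ be the path of increments of $b$ after time $1$, let $\pi$ be its law, and let $\Phi$ be bounded and measurable. Girsanov's theorem with localization gives $E[Z_v^-e^{\Phi(\zeta,\xi_0)}]\le\int e^\Phi d(\pi\otimes\nu_v)$. We also have $EZ_v^+\le1$. Multiply by $p_v$, sum over $v$, and keep only the term $v=S$ on the left:
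\[
E\big[p_SZ_S^-e^{\Phi(\zeta,\xi_0)}\big]\le\int e^\Phi\,d(\pi\otimes\nu),\qquad E\big[p_SZ_S^+\big]\le1 .
\]
Take logarithms, apply Jensen's inequality to both, and add. The stochastic integrals cancel, leaving
\[
E\,\Phi(\zeta,\xi_0)-\log\int e^\Phi\,d(\pi\otimes\nu)\le2H(S)+E\|\alpha-S\|^2 .
\]
By the variational formula for relative entropy, the law of $(\zeta,\xi_0)$ has finite entropy relative to $\pi\otimes\nu$. Hence the mutual information $I(\xi_0;\zeta)$ is finite. Moreover the law of $\xi_0$ is absolutely continuous with respect to $\nu$, and so with respect to Wiener measure.

Let $K_n$ be the entropy of the law of $(\xi_0,\dots,\xi_n)$ relative to the product of its marginals. Since $\xi_1,\xi_2,\dots$ are functions of $\zeta$, the chain rule and stationarity give
\[
K_n-K_{n-1}=I(\xi_0;\xi_1,\dots,\xi_n)\le I(\xi_0;\zeta).
\]
Splitting off the last coordinate instead of the first gives $K_n-K_{n-1}=I(\xi_0;\xi_{-1},\dots,\xi_{-n})$. Letting $n\to\infty$, we find $I(\xi_0;(\xi_n)_{n<0})<\infty$. So the conditional law of $\xi_0$ given $(\xi_n)_{n<0}$ is absolutely continuous with respect to Wiener measure. By iteration the same holds for $(\xi_0,\dots,\xi_l)$ and the product of Wiener measures.

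It remains to check that $(\xi_n)_{n<0}$ determines $\Lambda_1$ on $(-\infty,0]$. An integrable ergodic process $Y$ is determined there by its increments, because
\[
Y(0)=EY(0)-\lim_{T\to\infty}\frac1T\int_{-T}^0\big(Y(r)-Y(0)\big)dr .
\]
Apply this in turn to $c_0$, $\log q$ and $\Lambda_1-t$, using \eqref{eq:c0}. Since $R_1=-2c_0$, the theorem follows.
\end{proof}

\section{Decay of the correlations}\label{sec:cov}

Fix $i$ and $j$. In this section constants depend only on $\beta,i,j$. The two explicit terms in Theorem \ref{thm:cov} add up to $-J(t)$, where
\[
J(t)=\frac{2\gamma}3t^{3/2}-\max_{a\ge0}\Big(\gamma a\sqrt t-\frac{\beta a^3}{24}\Big).
\]
The maximum is attained at $a_*=\sqrt{8\gamma/\beta}\;t^{1/4}$.

As in \cite{RRV}, we count eigenvalues with the Riccati diffusion
\begin{equation}\label{eq:X}
dX=(x-X^2)\,dx+\sigma\,dB,
\end{equation}
which restarts from $+\infty$ whenever it explodes to $-\infty$. Let $\varphi_a$ solve \eqref{eq:sl} with $z=a$, $\varphi_a(0)=0$ and $\varphi_a'(0)=1$. Then $X_a(x)=\varphi_a'(x+a)/\varphi_a(x+a)$ is this diffusion, started from $+\infty$ at time $-a$. Let $\tau(a)\in(0,\infty]$ be the $i$th positive zero of $\varphi_a$. By Sturm's theorem,
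\begin{equation}\label{eq:sturm}
\{\tau(a)<\infty\}=\{\Lambda_i(0)<a\},\qquad\{\tau(a)>t\}=\{\Lambda_i^{[0,t]}>a\}.
\end{equation}

The upper bound needs one estimate for $X_a$ at negative times and one at positive times. The first refines the test function argument of \cite{RRV} for the left tail of the Tracy--Widom law.

\begin{lemma}\label{lem:left}
For $a\ge1$ we have $P(\tau(a)>a)\le\exp(-\beta a^3/24+Ca^{3/2})$.
\end{lemma}

\begin{proof}
We may assume that $a$ is large. Cut $[0,a]$ into $\lceil a^{3/2}\rceil$ closed cells of equal length $\ell\asymp a^{-1/2}$. If $\tau(a)>a$, some union $K$ of at most $i+1$ cells contains $0$, $a$ and all zeros of $\varphi_a$ in $[0,a]$. There are at most $a^C$ choices of $K$. For each of them put $f(x)=\sqrt{a-x}\,\min(1,\operatorname{dist}(x,K)/\ell)$. The form of $\mathcal H_\beta-a$ is nonnegative on an interval where $\varphi_a$ has no zero, so
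\[
\sigma\int_0^af^2\,db\ge\int_0^a(a-x)f^2dx-\int_0^a(f')^2dx\ge\frac{a^3}3-Ca^{3/2}.
\]
For fixed $K$ the left side is a centered Gaussian with variance at most $\sigma^2a^3/3$. Since $6\sigma^2=24/\beta$, a union bound completes the proof.
\end{proof}

\begin{proposition}\label{prop:late}
Start $X$ at time $1$ from any point, or at any later time from $+\infty$. Uniformly in these choices, for $T\ge1$,
\[
P(X\text{ explodes after time }T)\le CT^Ce^{-\frac23\gamma T^{3/2}}.
\]
\end{proposition}

\begin{proof}
We construct two Lyapunov functions for $\gen=\partial_x+\frac2\beta\partial_p^2+(x-p^2)\partial_p$. Write
\[
\kappa=\sqrt x,\qquad y=\kappa+p,\qquad w=\kappa-p .
\]
The drift is $yw$, with an unstable zero at $y=0$ and a stable zero at $w=0$. Let
\[
U=\frac\beta2\Big(\kappa y^2-\frac{y^3}3\Big)=\frac{2\beta}3\kappa^3-\frac\beta2\Big(\kappa w^2-\frac{w^3}3\Big),\qquad \nu=2-\frac\beta2 .
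\]
Then $U_p=\frac\beta2yw$, $U_{pp}=-\beta p$ and $U_x=\frac\beta2y$. For $h=e^{r-U}$ it follows that
\[
\frac{\gen h}h=-2\kappa+\nu y-yw\,r_p+r_x+\frac2\beta(r_{pp}+r_p^2).
\]
On $\{w>0\}$ choose $r=-(\nu+1)\log w+w/(2\kappa)$. Then
\[
\nu y-yw\,r_p=-\frac{y^2}{2\kappa},\qquad r_x=-\frac{\nu+1}{2\kappa w}+\frac p{4\kappa^3}.
\]
Since $p<\kappa$, there is a constant $C_0$ with
\[
\frac{\gen h}h\le-2\kappa-\frac{y^2}{2\kappa}+C_0\big(w^{-2}+\kappa^{-2}\big).
\]
Fix a large $K$ with $K^2\ge2C_0$. At every point either $w\ge\kappa$ or $y\ge\kappa$. In both cases we get $\gen h\le(-2\kappa+2C_0/x)h$, provided $w\ge K\kappa^{-1/2}$.

Let $\chi:\rr\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define
\[
V_1=x^{-2C_0}e^{\frac23\gamma\kappa^3}\chi\Big(\frac{w\sqrt\kappa}K\Big)h,\qquad V_2=e^{\frac23\gamma\kappa^3}\chi\Big(-\frac{y\sqrt\kappa}K\Big)\frac{w^2}{y^2}.
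\]
Both functions are nonnegative and vanish for $p\ge\kappa$. For both, $V$, $V_p$ and $\gen V$ are bounded on bounded time intervals. As $p\to-\infty$ we have $V_1\to0$ and $V_2\to e^{\frac23\gamma\kappa^3}$.

Since $\gamma\le2$, we have $\gen V_1\le0$ outside the strip $K\le w\sqrt\kappa\le2K$. Inside the strip $U\ge\frac{2\beta}3\kappa^3-C$, and since $\gamma\le\beta$ we have $\gen V_1\le Cx^C$ there. The process $V_1(x,X(x))$ does not jump at explosions, so It\^o's formula gives $EV_1(x,X(x))\le Cx^C$. For large $x$ we have $V_1\ge cx^{-C}e^{\frac23\gamma\kappa^3}$ on the window $|y|\le2K\kappa^{-1/2}$. Therefore
\begin{equation}\label{eq:window}
P\big(|X(x)+\kappa|\le2K\kappa^{-1/2}\big)\le Cx^Ce^{-\frac23\gamma\kappa^3}.
\end{equation}

For $y\le-K\kappa^{-1/2}$ and $K$ large, direct differentiation gives
\[
\frac{\gen(w^2/y^2)}{w^2/y^2}\le-4\kappa+\frac{12}{\beta y^2}+\frac2{\kappa|y|}\le-2\kappa .
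\]
So $\gen V_2\le0$ outside the window, and $\gen V_2\le Cx^Ce^{\frac23\gamma\kappa^3}$ inside it. At an explosion time $\theta$ the process $V_2(x,X(x))$ drops by $e^{\frac23\gamma\theta^{3/2}}$. It\^o's formula and \eqref{eq:window} give
\[
E\sum_{\text{explosions }\theta\le T}e^{\frac23\gamma\theta^{3/2}}\le CT^C .
\]
An explosion in $(T+n,T+n+1]$ therefore has probability at most $C(T+n)^Ce^{-\frac23\gamma(T+n)^{3/2}}$. Now sum over $n\ge0$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:cov}]
Let $\Delta=\Lambda_i^{[0,t]}-\Lambda_i(0)\ge0$. By \eqref{eq:sturm},
\[
E\Delta=\int_\rr P(t<\tau(a)<\infty)\,da .
\]
On the event in the integrand, $X_a$ explodes after time $t-a$. By Proposition \ref{prop:late}, the range $a\le1$ contributes at most $\exp(-\frac23\gamma t^{3/2}+C\sqrt t)$. By \eqref{eq:sturm} and \eqref{eq:tails}, the range $a\ge t/2$ contributes at most $Ce^{-ct^2}$. Both are below $e^{-J(t)}$ for large $t$.

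For $1\le a\le t/2$, combine Lemma \ref{lem:left} and Proposition \ref{prop:late} by the Markov property at time $1$. Since $(t-a)^{3/2}\ge t^{3/2}-\frac32a\sqrt t$, the integrand is at most
\[
Ct^C\exp\Big(-\frac{2\gamma}3t^{3/2}+\gamma a\sqrt t-\frac{\beta a^3}{24}+Ca^{3/2}\Big).
\]
The last three terms of the exponent have a negative sum unless $a=O(t^{1/4})$. Hence $E\Delta\le\exp(-J(t)+Ct^{3/8})$.

The variable $G=\Lambda_j(t)-E\Lambda_j(t)$ is independent of $\Lambda_i^{[0,t]}$, and $\Delta\le\Lambda_i^{[0,1]}-\Lambda_1(0)$. So by \eqref{eq:tails},
\begin{equation}\label{eq:covtrunc}
\cov(\Lambda_i(0),\Lambda_j(t))=-E[\Delta G]\le t^2E\Delta+\|\Delta\|_2\,\|G\one_{|G|>t^2}\|_2\le t^2E\Delta+Ce^{-ct^3}.
\end{equation}
This gives the upper bound for the covariance.
\end{proof}

For the lower bound we steer $X$ to the unstable zero of its drift, where its fate is decided by the later noise. Changes of measure for \eqref{eq:X} were used for tail estimates in \cite{RRV,DV}.

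\begin{proposition}\label{prop:steer}
Let $T$ be large and $1\le s\le\sqrt T$. Start $X$ from $0$ at time $-s$. Let $A$ be the event that $X$ does not explode by time $T$ and $|X(T)+\sqrt T|\le T^{-1/4}$. Then
\[
-\log P(A)\le\frac{\beta s^3}{24}+\frac{2\gamma}3T^{3/2}+Cs^{3/2}+CT^{1/4}.
\]
\end{proposition}

\begin{proof}
Put $\kappa=\sqrt{1\vee|x|}$ and $T'=T-T^{-1/2}$. Let $\rho=2\kappa$ on $[-s,T']$ and $\rho=T^{3/4}$ on $(T',T]$. Let $Y$ be the Gaussian process with $dY=-\rho Ydx+\sigma dB$ and $Y(-s)=0$. Its variance $v$ solves $v'=\sigma^2-2\rho v$. Comparison in this equation gives
\[
v\le\frac{\sigma^2}{4\kappa}+\frac{\sigma^2}{\kappa^4}\ \text{ on }[-s,T'],\qquad v\le v(T')e^{-2\rho(x-T')}+\frac{\sigma^2}{2\rho}\ \text{ on }[T',T].
\]
In particular $v\le C/\kappa$ everywhere, $v(T)\le CT^{-3/4}$, and $\int_{T'}^T\rho^2v\le CT^{1/4}$.

Let $\phi$ be a continuous, piecewise smooth path with $\phi(-s)=0$, and let $Q$ be the law of $\phi+Y$. Its drift differs from that of \eqref{eq:X} by $\eta+(2\phi-\rho)Y+Y^2$, where $\eta=\phi'+\phi^2-x$. Paths do not explode under $Q$. By Girsanov's theorem, the entropy of $Q$ relative to the law of $X$ is
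\[
H=\frac1{2\sigma^2}\int_{-s}^T\big(\eta^2+2\eta v+3v^2+(2\phi-\rho)^2v\big)\,dx .
\]
The term $3v^2$ contributes $O(\log T)$. Take $\phi=0$ on $[-s,0]$. This interval contributes $\beta s^3/24+O(s^{3/2})$. On $[0,1]$ interpolate linearly, at a cost $O(1)$. On $[1,T]$ we will have $|\phi|\le\kappa$, so the last term contributes $O(T^{1/4})$ over $[T',T]$. The choice of $\phi$ on $[1,T]$ depends on $\beta$.

If $\beta\ge2$, take $\phi=-\kappa$. Then $\eta=-1/(2\kappa)$, and $(2\phi-\rho)^2v\le4\sigma^2\kappa+C/x$ on $[1,T']$. So $[1,T]$ contributes at most $\frac43T^{3/2}+CT^{1/4}$.

If $\beta<2$, take $\phi=\kappa\theta$ with $\theta(x)=\tanh\big(\sqrt T\,(T-T^{-1/4}-x)\big)$. Then
\[
|\eta|\le\frac1{2\kappa}+2\kappa\sqrt T(1-\theta^2),\qquad\int_\rr(1-\theta^2)\,dx=\frac2{\sqrt T},\qquad\int_\rr(1-\theta^2)^2dx=\frac4{3\sqrt T}.
\]
Hence $\int_1^T(\eta^2+2\eta v)\le\frac{16}3T^{3/2}+C\log T$. On $[1,T']$ we have $(2\phi-\rho)^2v\le C\sqrt T(1-\theta)^2$, whose integral is $O(T^{1/4})$. So $[1,T]$ contributes at most $\frac{2\beta}3T^{3/2}+CT^{1/4}$.

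In both cases $H$ satisfies the bound in the statement, and $H=O(T^{3/2})$. Also $|\phi(T)+\sqrt T|\le\frac12T^{-1/4}$, so $Q(A)\ge1-2e^{-cT^{1/4}}$. The entropy inequality $-Q(A)\log P(A)\le H+\log2$ finishes the proof.
\end{proof}

To turn this into a covariance bound we need a quantitative Gaussian FKG inequality. The next lemma is a simple form of the inequalities in \cite{KMS,DNS}, and its proof is the semigroup interpolation used there. Call a square integrable function $F$ of $b|_{[0,\infty)}$ \emph{increasing} if $F(b+\int_0^\cdot h)\ge F(b)$ for every compactly supported step function $h\ge0$. Define $\hat F\in L^2[0,\infty)$ by $E[F\int h\,db]=\langle\hat F,h\rangle$. By the Cameron--Martin formula,
\begin{equation}\label{eq:cm}
\langle\hat F,h\rangle=\frac d{d\eps}\Big|_{\eps=0}EF\Big(b+\eps\int_0^\cdot h\Big).
\end{equation}
So $\hat F\ge0$ when $F$ is increasing.

\begin{lemma}\label{lem:fkg}
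If $F$ and $G$ are increasing and nonzero, then $\cov(F,G)\ge\langle\hat F,\hat G\rangle^2/(4\|F\|_2\|G\|_2)$.
\end{lemma}

\begin{proof}
Let $\tilde b$ be an independent copy of $b$, let $F_n,G_n$ be the Wiener chaos components, and put
\[
u(r)=\cov\big(F(b),G(rb+\sqrt{1-r^2}\,\tilde b)\big)=\sum_{n\ge1}r^nE[F_nG_n].
\]
The function $u$ is nondecreasing on $[0,1]$. Indeed, for smooth increasing functions of finitely many independent Gaussians, integration by parts writes $u'$ as a sum of expected products of nonnegative partial derivatives. The general case follows by $L^2$ approximation: condition on finitely many dyadic increments and apply the Ornstein--Uhlenbeck semigroup. Both operations preserve monotonicity. Hence
\[
\cov(F,G)\ge u(r)\ge r\langle\hat F,\hat G\rangle-r^2\|F\|_2\|G\|_2 .
\]
Take $r=\langle\hat F,\hat G\rangle/(2\|F\|_2\|G\|_2)\le1/2$.
\end{proof}

\begin{lemma}\label{lem:pivot}
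Let $F$ be the indicator that the solution of \eqref{eq:sl} with $z=-\kappa^2$, $u(0)=1$ and $u'(0)=p$ has no positive zero. If $\kappa$ is large and $|p+\kappa|\le\kappa^{-1/2}$, then $\cov(F,\Lambda_j(0))\ge c\kappa^{-5}$.
\end{lemma}

\begin{proof}
The function $F$ is increasing by Sturm comparison, and $G=\Lambda_j(0)$ is increasing by the min-max principle. By \eqref{eq:cm}, first order perturbation theory and Fatou's lemma, $\hat G(x)\ge\sigma Ef_{j,0}(x)^2$ almost everywhere. Since $f_{j,0}'(0)\ne0$, another use of Fatou's lemma gives $\hat G(x)\ge cx^2$ for small $x$.

With probability tending to one, $\Lambda_1(0)>-\kappa^2$. On this event normalize $\psi=\psi(\cdot,-\kappa^2)$ by $\psi(0)=1$. Then $\psi>0$ on $[0,\infty)$ and
\[
u(x)=\psi(x)\Big(1+\big(p-m_0(-\kappa^2)\big)\int_0^x\psi^{-2}\Big).
\]
The integral diverges as $x\to\infty$, because $\psi\in L^2$. So $F=1$ exactly when $p\ge m_0(-\kappa^2)$. By \eqref{eq:ric}, $y(x)=m_x(-\kappa^2)+\kappa$ satisfies
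\[
y(0)=e^{-2\kappa}y(1)-\int_0^1e^{-2\kappa x}\big(dW-y^2dx\big).
\]
Put $Z=\sigma\sqrt\kappa\int_0^\infty e^{-2\kappa x}db$. Lemma \ref{lem:asym} shows that $\sqrt\kappa\,y(0)+Z\to0$ in probability. With $\zeta=\sqrt\kappa(p+\kappa)\in[-1,1]$, it follows that $P(F\ne\one_{Z\ge-\zeta})\to0$ uniformly in $p$.

Let $\xi=\sqrt\kappa\,(b(2/\kappa)-b(1/\kappa))$. The Gaussian pair $(\xi,Z)$ is positively correlated, and its law does not depend on $\kappa$. So $E[F\xi]\ge c$ for large $\kappa$, which means that $\int_{1/\kappa}^{2/\kappa}\hat F\ge c\kappa^{-1/2}$. Thus $\langle\hat F,\hat G\rangle\ge c\kappa^{-5/2}$, and Lemma \ref{lem:fkg} applies.
\end{proof}

The last step combines Hoeffding's identity with positive association, as was done for the Airy$_1$ process in \cite{BBF}.

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:cov}]
Since $\Lambda_j(t)$ is independent of $b|_{[0,t]}$,
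\[
\cov(\Lambda_i(0),\Lambda_j(t))=\int_\rr E\Big[\cov\big(\one_{\Lambda_i(0)\ge a},\Lambda_j(t)\ \big|\ b|_{[0,t]}\big)\Big]da .
\]
The conditional covariance is always nonnegative, by Lemma \ref{lem:fkg}.

Let $a\in[a_*,a_*+1]$ and $T=t-a$. Let $A_a$ be the event that $X_a$ explodes exactly $i-1$ times by time $T$ and $|X_a(T)+\sqrt T|\le T^{-1/4}$. It depends only on $b|_{[0,t]}$. On $A_a$, by \eqref{eq:sturm}, we have $\Lambda_i(0)\ge a$ exactly when $\varphi_a$ has no zero after $t$. After a shift by $t$ this is the event of Lemma \ref{lem:pivot}, with $\kappa=\sqrt T$ and $p=X_a(T)$. So the conditional covariance is at least $ct^{-5/2}$ on $A_a$.

By \eqref{eq:tails}, $\tau(a)\le1$ with probability at least $1/2$. In that case $X_a$ reaches $0$ after exactly $i-1$ explosions, at a time in $[-a,-a+1]$. The strong Markov property and Proposition \ref{prop:steer} give
\[
P(A_a)\ge\frac12\exp\Big(-\frac{\beta a^3}{24}-\frac{2\gamma}3(t-a)^{3/2}-Ct^{3/8}\Big)\ge\exp\big(-J(t)-Ct^{3/8}\big).
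\]
Here we used that $(t-a)^{3/2}=t^{3/2}-\frac32a\sqrt t+O(1)$, and that $\gamma a\sqrt t-\beta a^3/24$ is within $O(t^{1/4})$ of its maximum. Integrating over $a\in[a_*,a_*+1]$ proves the lower bound for the covariance. The lower bound for $E\Delta$ then follows from \eqref{eq:covtrunc}.
\end{proof}

\end{document}
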